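# Nematic order in the Heilmann–Lieb dimer model throughout the conjectured regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heilmann and Lieb considered dimers on $\mathbb Z^2$ with chemical potential $\lambda$ and an attraction $a>0$ between adjacent collinear dimers. They proved orientational order at low temperature when $\lambda+a>0$, and conjectured that there is no translational order. The conjecture was known for $\lambda<3a$. We prove it for all $\lambda>-a$.

## 1. Introduction

Model I of Heilmann and Lieb [HL79] gives a matching of the square lattice the weight $z^{\#\text{dimers}}e^{J\,\#\text{links}}$. A *link* is a pair of collinear dimers separated by exactly one edge. At inverse temperature $\beta$ we have $z=e^{\beta\lambda}$ and $J=\beta a$.

**Previous results.** Heilmann and Lieb proved orientational order for $a>0$, $\lambda+a>0$ and large $\beta$. Alberici [Al16] excluded translational order in a variant with unequal horizontal and vertical activities. Jauslin and Lieb [JL18] did so in the original model for $J\gg z\gg1$. The best previous result is due to He [He25], who proved nematic order and classified the periodic Gibbs measures for $-a<\lambda<3a$. That paper leaves $\lambda\ge3a$ open, and an analogous restriction appears in [He26].

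Put
$$t=e^{-J/2},\qquad \varepsilon=(ze^J)^{-1/2},\qquad \ell_0=(\varepsilon t^2)^{-1}=\sqrt z\,e^{3J/2}.$$

**Theorem 1.** *For every $\Theta\ge1$ there are $J_0,c>0$ with the following property. If $J\ge J_0$ and $t^{\Theta}\le\varepsilon\le t^{1/\Theta}$, there are Gibbs measures $\mu_v,\mu_h$, exchanged by a quarter turn, such that:*

*(a) Both are extremal and invariant under all translations. Every periodic Gibbs measure is a convex combination of them.*

*(b) Under $\mu_v$, a horizontal edge is occupied with probability $O(e^{-3J})$, and a vertical edge with probability $\frac12-O(e^{-3J}+\ell_0^{-1})$.*

*(c) If the supports of local functions $f,g$ are separated by $r$ full rows or $r$ full columns, then*
$$|\mu_v(fg)-\mu_v(f)\mu_v(g)|\le\|f\|_\infty\|g\|_\infty\,e^{-cr/\ell_0}.$$

Since $\varepsilon=t^{1+\lambda/a}$, the theorem applies to **every $a>0$ and $\lambda>-a$ at all sufficiently large $\beta$**. This proves the conjecture for Model I in its full range. The range $\lambda\ge3a$ is new.

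The threshold $J_0$ depends on $\Theta$, so we do not treat $z\to\infty$ at fixed $J$. In their own regimes, [JL18] and [He25] obtain faster horizontal decay than (c).

**Method.** In the vertical phase, a monomer has weight $\varepsilon t^2$ and a horizontal dimer has weight $t^6$. For $\lambda<3a$ the monomers dominate and the columns are nearly independent. For $\lambda>3a$ the transfer matrix is instead close to that of the gapless XX chain in a weak field $h=\varepsilon t^{-4}$. It has many-body corrections that can be far larger than $h$.

The main new step (Section 4) absorbs these corrections, up to any prescribed power of $t$, into a product of gates with the Lee–Yang property. This controls one torus of polynomial size (Section 5). We reach larger tori by the purity bootstrap from OpenAI's work on the Haldane gap [OA26], reproved as Lemma 4.

**Conventions.** We fix $\Theta$, take $t$ small, and write $\bar\varepsilon=\max(t,\varepsilon)$. Constants may depend on $\Theta$ and on auxiliary parameters, but not on $t$, $\varepsilon$ or the volume. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for Schatten norms.

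## 2. Preliminaries

### 2.1 A vertex model

Label each edge $d$ (dimer), $g$ (glue) or $v$ (void). Allow three kinds of site:

- a *monomer* has four $v$'s and weight $\varepsilon$;
- a *loose end* has one $d$, three $v$'s and weight $t$;
- a *glued end* has one $d$, a $g$ opposite it, two $v$'s and weight $\sqrt{1-t^2}$.

The edge between linked dimers contributes $t^2+(1-t^2)=1$. A matching therefore has total weight $\varepsilon^{\#\text{monomers}}t^{\#\text{unlinked ends}}$, which is its original weight times $\varepsilon^{\#\text{sites}}$. A *rod* is a maximal chain of glued dimers. A site is *vertical* or *horizontal* if it is covered by a dimer of that direction.

On the torus with $L$ columns and $M$ rows, both even, let $Z_{L,M}(E)$ be the weight of an event $E$ and $\mathbb P_{L,M}(E)$ its probability. The total weight is at least $1$.

The weights are reflection invariant, and two halves of the torus interact only through their shared edge labels. The model is therefore reflection positive, and the **chessboard estimate** [FILS78] applies. Tile the torus by $n$ equal rectangles of sites, an even number in each direction. Then reflection-symmetric tile events $E_1,\dots,E_k$ occur in $k$ given distinct tiles with probability at most $\prod_i\mathbb P(E_i\text{ occurs in every tile})^{1/n}$. In particular,
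$$\mathbb P(k\text{ given sites are loose ends and }k'\text{ given sites are monomers})\le(4t)^k\varepsilon^{k'}.\tag{1}$$

### 2.2 Contours

Let $U$ be the set of vertical sites, or the set of horizontal sites. Each edge of its boundary $\partial U$ has an endpoint that is a monomer or a loose end. By (1), $k$ given edges lie in $\partial U$ with probability at most $q^k$, where $q=2(4t+\varepsilon)^{1/4}$.

Decompose the dual of $\partial U$ into edge-disjoint simple cycles, called *contours*. If all contours are contractible, the sites outside all of them form the *sea*. The sea lies either in $U$ or in its complement.

Let $\mathcal V^{\rm row}$ be the event that every row has a strict majority of vertical sites. Define $\mathcal V^{\rm col}$ likewise for columns, and put $\mathcal V=\mathcal V^{\rm row}\cap\mathcal V^{\rm col}$. Let $\mathcal V'$ be the analogue of $\mathcal V$ for horizontal sites.

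**Lemma 2.** *For large even $N$ and $L,M\in\{N,2N,4N\}$, we have $\mathbb P(\mathcal V\cup\mathcal V')\ge1-(Cq)^{N/4}$. Moreover, $Z(\mathcal V^{\rm row})$ and $Z(\mathcal V^{\rm col})$ both equal $Z(\mathcal V)(1+O(e^{-N}))$.*

*Proof.* Call a configuration *exceptional* if, for either choice of $U$, the contours crossing some row or column have total length at least $N/2$. Summing over families of contours bounds its probability by
$$16N\,q^{N/4}\exp\Big(4N\sum_{k\ge4}4^kq^{k/2}\Big)\le(Cq)^{N/4}.$$
In any other configuration, all contours are contractible and each of the two seas contains more than three quarters of every line. Then $\mathcal V$ holds, or $\mathcal V'$ holds, or the first row has at least $N/2$ monomers. The last event has probability at most $2^{4N}\varepsilon^{N/2}$.

For the second claim it now suffices to show $\mathbb P(\mathcal V)\ge C^{-N}$. On square tori $\mathbb P(\mathcal V)\ge1/3$ by symmetry. Both $Z_{L,M}$ and $Z_{L,M}(\mathcal V^{\rm row})$ are traces of $M$-th powers of symmetric matrices of dimension $3^L$. Hence
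$$\mathbb P_{L,2M}(\mathcal V^{\rm row})\ge3^{-L}\,\mathbb P_{L,M}(\mathcal V^{\rm row})^2.$$
Apply this, or its column version, at most twice, and use the first claim. ∎

Fix a large even $n_0=n_0(\Theta)$. Cut all rows, at the same positions, into *blocks* of $n_0$ sites. Let $\mathcal R$ be the event that no horizontal rod contains a whole block.

**Lemma 3.** *If $2n_0\mid N$ and $J\le N\le t^{-\Theta-3}$, then $Z_{N,N}(\mathcal R)=Z_{N,N}(\mathcal V)(1+O(\bar\varepsilon))$.*

*Proof.* Lemma 2 gives $\mathbb P(\mathcal V)=\frac12-O(t)$. By (1), a given block contains no monomer or loose end with probability $1-O(\bar\varepsilon)$. It then lies in a horizontal rod whenever its first site is horizontal. Thus $\mathbb P(\mathcal R)\le\frac12+O(\bar\varepsilon)$.

Conversely, let $U$ be the set of vertical sites. A contour of length at least $n_0$ exists with probability $O(N^2(4q)^{n_0})=O(t)$. If there is none, any horizontal block lies in the sea, since no contour crosses or surrounds it. Hence $\mathbb P(\mathcal V\setminus\mathcal R)=O(t)$. ∎

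### 2.3 Doubling the torus

For a function $F(L,M)$, put $D_F(L,M)=4F(L,M)-F(2L,2M)$ and
$$\mathsf a(L,M)=2F(L,M)-F(L,2M),\qquad\mathsf b(L,M)=2F(L,M)-F(2L,M).$$

**Lemma 4.** *Suppose that on $\{L,2L,4L\}\times\{M,2M,4M\}$, whenever one argument is fixed, $F$ is within $\eta$ of a function $n\mapsto\log\sum_ix_i^n$ of the other, with $x_i\ge0$. If $\eta$ and $D=|D_F(L,M)|$ are below an absolute constant, then*
$$|D_F(2L,2M)|\le C(D^2+\eta),\qquad|D_F(2L,M)|\le3D+C\eta,\qquad\mathsf a(L,M)\le D+C\eta.$$

*Proof.* First let $\eta=0$, so that $\mathsf a,\mathsf b\ge0$. For fixed $L$, let $p_i=x_i^M/\sum_jx_j^M$, with $p_1$ largest. Then $e^{-\mathsf a}=\sum p_i^2\le p_1$, so
$$\sum_{i>1}p_i/p_1\le e^{\mathsf a}-1.\tag{2}$$
For small $\mathsf a=\mathsf a(L,M)$ this gives $\mathsf a(L,2M)\le2\log(1+(e^{\mathsf a}-1)^2)\le3\mathsf a^2$. Likewise $\mathsf b(2L,M)\le3\mathsf b(L,M)^2$. Now use the identities
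$$D_F(L,M)=2\mathsf a(L,M)+\mathsf b(L,2M)=2\mathsf b(L,M)+\mathsf a(2L,M).$$
They give $\mathsf a(2L,2M),\mathsf b(2L,2M)\le3D^2$, and then $D_F(L,2M),D_F(2L,M)\le3D$. Hence $\mathsf b(L,4M)\le3D$, and
$$D_F(2L,2M)=2\mathsf a(2L,2M)+\mathsf b(2L,4M)\le33D^2.$$
For $\eta>0$, each inequality holds up to $O(\eta)$. ∎

## 3. The effective spin chain

Consider a chain of qubits, each empty or occupied, with raising and lowering operators $S_i^\pm$. An operator has *charge* $k$ if it changes the particle number by $k$. It is *neutral* if $k=0$. Put
$$A=\sum_i(S_i^+S_{i+1}^-+S_i^-S_{i+1}^+),\qquad S^\pm=\sum_iS_i^\pm,\qquad X=S^++S^-.$$

An *interaction* is a periodic family $\Phi=(\Phi_I)$ of real operators on intervals $I$, with range and period bounded independently of $t,\varepsilon$. It acts on a chain or ring as the sum of its terms. Its size is $|\Phi|=\sup_i\sum_{I\ni i}\|\Phi_I\|$, and $\Phi=O(\delta)$ refers to this size.

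**Proposition 5.** *There is a symmetric interaction*
$$\mathsf H=t^6(A+V)+\varepsilon t^2(X+W^++W^-)+O(\varepsilon^2t^2),\tag{3}$$
*where $V,W^+,W^-$ are $O(t^2)$ and have terms of charges $0,1,-1$ respectively, such that*
$$\log Z_{L,M}(\mathcal R)=\log\operatorname{Tr}e^{M\mathsf H/2}+O(t).$$
*Here the trace is on a ring of $L$ qubits, $2n_0\mid L$, $M$ is even, and $J^2\le L,M\le t^{-\Theta-3}$.*

*Proof.* We use a Schrieffer–Wolff reduction; compare [BDL11].

**The transfer matrix.** Regard $d,g,v$ as orthonormal vectors. Put $l=tv+\sqrt{1-t^2}\,g$, and use the orthonormal basis $d,l,e$ in which $v=tl+\sqrt{1-t^2}\,e$. Then $Z_{L,M}(\mathcal R)=\operatorname{Tr}T^M$, with
$$T=\sum_{\{I_j\}}\ \bigotimes_jt^2(1-t^2)^{|I_j|/2-1}(vv^T)^{\otimes I_j}\ \otimes\!\bigotimes_{\text{other sites}}\!(dl^T+ld^T+\varepsilon vv^T).$$
The sum runs over families of disjoint intervals of even length, none containing a block. Let $T_I$ be the same operator on an open chain $I$. Let $P$ be the tensor product of the inclusions $\operatorname{span}(d,l)\subset\mathbb C^3$. We call $d$ occupied on even sites and $l$ occupied on odd sites.

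Treat $t,\varepsilon$ for now as independent complex variables. Write $O_k$ for an analytic germ vanishing to total order $k$ at the origin. Fix an integer $k_0\ge\Theta(3\Theta+10)$.

Give each bond $b$ a variable $y_b$, equal to $1$ unless stated otherwise. Multiply each rod and each interaction term by the product of the $y_b$ inside its interval. Setting $y_b=0$ cuts the chain at $b$. For a function of these variables, put
$$\nabla F=\sum_{y\in\{0,1\}^{\rm bonds}}(-1)^{\#\{b:\,y_b=0\}}F(y).$$

**Formal reduction.** At the origin, $T_I=P\mathcal FP^T$, where $\mathcal F$ flips all qubits. Let $\Pi_I$ be the spectral projection of $T_I^2$ for eigenvalues near $1$. Define the germs
$$\Omega_I=\Pi_IP(P^T\Pi_IP)^{-1/2},\qquad\mathsf H_I^*=\log(\Omega_I^TT_I^2\Omega_I).$$
Then $\Omega_I^T\Omega_I=1$, $\Omega_I\Omega_I^T=\Pi_I$ and $T_I^2\Omega_I=\Omega_Ie^{\mathsf H_I^*}$.

When the chain is cut, $\Omega_I$ factorizes and $\mathsf H_I^*$ is additive. Inclusion–exclusion gives $\mathsf H_I^*=\sum_{I'\subset I}\nabla\mathsf H_{I'}^*$. A Taylor coefficient of order $k$ has degree at most $n_0k$ in $y$, so $\nabla$ annihilates it on long intervals. The Taylor polynomials of $\nabla\mathsf H_I^*$ of degree less than $k_0$ therefore form a symmetric finite-range interaction $\mathsf H$. On each open chain, $\mathsf H=\mathsf H_I^*+O_{k_0}$.

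There is also an antisymmetric interaction $\Sigma=O_1$ on the three-state chain, polynomial in $t,\varepsilon$, such that
$$e^{-\Sigma}\Omega_I=P+O_{k_0}\quad\text{on every open chain.}\tag{4}$$
Suppose inductively that $e^{-\Sigma}\Omega_I=P+R_I+O_{k+1}$, with $R_I$ homogeneous of order $k$. As above, $R_I=\sum_{I'\subset I}r_{I'}\otimes P$, where $r_{I'}=\nabla R_{I'}$ vanishes for long $I'$. Each $P^Tr_{I'}$ is antisymmetric because $\Omega^T\Omega=1$. Adding the terms $rP^T-Pr^T-PP^TrP^T$, with $r=r_{I'}$, to $\Sigma$ removes $R_I$.

**Leading terms.** The entries of $(T_I-P\mathcal FP^T)P$ lie in the ideal $\mathcal I=(t^4,\varepsilon t)$. By the resolvent identity, so do those of $(1-\Pi_I)P$. Modulo $\mathcal I^2=(t^8,\varepsilon t^5,\varepsilon^2t^2)$, it follows that
$$\Omega_I^TT_I\Omega_I\equiv P^TT_IP\equiv\mathcal F\Big(1+\varepsilon t^2\sum_i(dl^T)_i+t^6\sum_i(dl^T)_i(dl^T)_{i+1}\Big).$$
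Squaring gives $\mathsf H_I^*\equiv t^6A+\varepsilon t^2X$.

On the range of $P$, the operator $\sum_i(-1)^i((dd^T)_i-\frac12)$ is the particle number minus a constant. Each term of $T$ reverses its value and adds $\pm1$ per monomer. So the $\varepsilon^0$ part of $T^2$ preserves this value, and the $\varepsilon^1$ part changes it by $\pm1$. Our constructions inherit this property, which proves (3).

**Estimates on the ring.** Put $G=e^{-\Sigma}T^2e^{\Sigma}Pe^{-\mathsf H}$, $G'=e^{-\Sigma}T^{k_0}$ and $Q_i=(ee^T)_i$. By (4) and $(1-\Pi_I)T_I=O_1$, on open chains we have
$$G_I=P+O_{k_0},\qquad Q_iG'_I=O_{k_0}.$$
Both $G$ and $G'$ factorize under cuts. Thus on the ring,
$$G=\nabla G_{\rm ring}+\sum_{\text{nonempty sets of cuts}}\ \bigotimes_{\text{resulting arcs }I}\nabla G_I,\tag{5}$$
and likewise for $G'$.

For $|y_b|\le101$ and $(t,\varepsilon)$ in a small fixed polydisc, $G_I$ and $G'_I$ have norm at most $2^{|I|}$. Cauchy's estimate bounds $\nabla G_I$ and $\nabla G'_I$ by $100\cdot50^{-|I|}$, and the same holds for the ring. Schwarz's lemma improves the bound to $C\bar\varepsilon^{k_0}50^{-|I|}$ for each of
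$$G_{\{i\}}-P,\qquad\nabla G_I\ \ (|I|\ge2),\qquad Q_i\nabla G'_I\ \ (i\in I).$$

Return to real parameters and set $\eta=L\bar\varepsilon^{k_0}+2^{-L}$. Then (5) gives $\|G-P\|=O(\eta)$.

In the expansion of $G'$, fix the arc $I$ containing $i$. The remaining factors sum to $G'_{I^c}$. Filling the columns of $I$ with vertical dimers shows that $\|T_{I^c}\|_M\le\|T\|_M$. Since $e^\Sigma$ is orthogonal and the arc has dimension $3^{|I|}$, summing over $I$ gives
$$\|Q_ie^{-\Sigma}T^{k_0}\|_{M/k_0}\le C\eta\,\|T\|_M^{k_0}.\tag{6}$$

**Comparison of traces.** Let $\Omega=e^\Sigma P$, so that $1-\Omega\Omega^T\le\sum_ie^\Sigma Q_ie^{-\Sigma}$. By (6) and Hölder's inequality,
$$(1-CL\eta)\operatorname{Tr}T^M\le\operatorname{Tr}(T^M\Omega\Omega^T)\le\|T^2\|_{M/2}^{M/2-1}\,\|T^2\Omega\|_{M/2}.$$
Hence $\|T^2\Omega\|_{M/2}=(1+O(L\eta))\|T^2\|_{M/2}$. Also $T^2\Omega=e^\Sigma Ge^{\mathsf H}$, where $G$ is within $O(\eta)$ of an isometry. The logarithms of the two traces therefore differ by $O(ML\eta)=O(t)$. ∎

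## 4. Absorbing perturbations into Lee–Yang gates

The *symbol* of a qubit operator $O$ is $\sum_{I,I'}\langle I|O|I'\rangle x^Iy^{I'}$, where $I,I'$ are the sets of occupied sites. Call $O$ *stable* if its symbol is nonzero whenever all variables have positive real part.

For $c>0$, direct computation shows that $\operatorname{diag}(1,c)$, $e^{cS_i^\pm}$ and $e^{c(S_i^++S_i^-)}$ are stable. So is the *hop* $1+cS_i^+S_j^-$, where $|i-j|=1$, since its symbol is $x_iy_j[(x_i^{-1}+y_i)(y_j^{-1}+x_j)+c]$. Compare [HL72, Pu16].

### 4.1 A product of hops that stays stable under perturbation

**Lemma 6.** *For each $R\ge2$ there are an exponent $C_R$ and a fixed finite product $\mathcal G(\sigma)$ of hops of strength $\sigma$ on $R$ sites with the following property. For small $\sigma>0$, the operator $\mathcal G(\sigma)+W$ is stable for every real neutral $W$ on these sites with $\|W\|\le\sigma^{C_R}$.*

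*Proof.* We use two published facts.

- Brändén's criterion [Br07]: a nonzero real multiaffine polynomial $f$ has no zero with all variables in the upper half-plane if and only if $\Delta_{ab}f:=\partial_af\,\partial_bf-f\,\partial_a\partial_bf\ge0$ at all real points, for all $a\ne b$.
- The path identity [HL72]: let $m(\Gamma)$ be the matching polynomial of a graph, with a factor $-w_e$ per matched edge and a variable per unmatched vertex. Then
$$m(\Gamma-a)m(\Gamma-b)-m(\Gamma)m(\Gamma-a-b)=\sum_{\gamma}\Big(\prod_{e\in\gamma}w_e\Big)m(\Gamma-\gamma)^2,\tag{7}$$
where $\gamma$ runs over the simple paths from $a$ to $b$.

**The graph.** A *round* is the product of all $2(R-1)$ hops in a fixed order. Let $\mathcal G$ consist of sufficiently many rounds, with $n$ hops in total.

Represent qubit $i$ by an upward path, or *wire*, with vertices $(i,0),\dots,(i,2n+1)$ and unit edge weights. Its ends are *terminals*: the input has variable $y_i$ and the output has variable $x_i$. All other vertex variables are zero. If the $s$-th hop is $1+\sigma S_i^+S_j^-$, join $(j,2s-1)$ to $(i,2s)$ by a *rung* of weight $\sigma$. Call the resulting bipartite graph $\Gamma$.

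Declare qubit $i$ empty after step $s$ exactly when the edge from $(i,2s)$ to $(i,2s+1)$ is matched. This identifies the unsigned matching polynomial with the symbol of $\mathcal G$. Multiplying all variables by $-\mathrm i$ turns the symbol into $\pm m(\Gamma)$.

Give the monomial $x^Iy^{I'}$ the charge $|I|-|I'|$. Fix terminals $a,b$. Let $\chi=0,-1,1$ according as they are an input and an output, two outputs, or two inputs. Let $\mathcal B$ be the set of square-free monomials of charge $\chi$ in the other terminal variables. By bipartiteness, every $m(\Gamma-\gamma)$ lies in the span of $\mathcal B$.

**Claim.** For each $x^Iy^{I'}\in\mathcal B$ there is a path $\gamma$ from $a$ to $b$ such that
$$m(\Gamma-\gamma)=c(\sigma)\big(x^Iy^{I'}+O(\sigma)\big)\tag{8}$$
coefficientwise, where $c$ is a nonzero polynomial.

Deleting a segment of a wire forces the qubit values just below and above it, according to the parities of its ends. Suppose an upward path changes from wire $i$ to wire $j$. A rung $S_i^+S_j^-$ forces "occupied" on $j$ below and on $i$ above. A rung $S_j^+S_i^-$ forces "empty" at both places. Thus the displaced qubit moves from $j$ to $i$ and is forced to a value of our choice. Likewise, two upward strands joined at the bottom by a rung $S_i^+S_j^-$ force $j$ to be occupied and $i$ to be empty below.

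*One input $a$ and one output $b$.* Move upward from $a$ to wire $1$, then across to wire $R$, forcing the input pattern $I'$. Stay on wire $R$ for $R^2$ rounds. Then cross to wire $1$ and go to $b$, forcing the output pattern $I$.

*Two outputs $a<b$.* Here $1\le|I'|\le R-1$, so two adjacent sites have different values in $I'$. Start with the corresponding rung. Send the two strands to wires $1$ and $R$, forcing the rest of $I'$. Wait $R^2$ rounds. Move the left strand to wire $R-1$ and back to $a$, and then the right strand to $b$, forcing $I$.

*Two inputs.* Use the previous construction upside down.

In each case the two crossings separate $\Gamma-\gamma$ into three parts. Up to sign, the lower part contributes $y^{I'}+O(\sigma)$ and the upper part contributes $x^I+O(\sigma)$. The middle part contributes a transition amplitude between two patterns with equal particle number. It is nonzero, because $R^2$ rounds can move either pattern to the other and all hops are positive. This proves the claim.

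**Perturbation.** By (7) and (8), for small $\sigma$ and real variables,
$$\Delta_{ab}\,m(\Gamma)\ge\sigma^{C}\sum_{\mathsf m\in\mathcal B}\mathsf m^2.$$
Adding $W$ perturbs $m(\Gamma)$ by a real polynomial of charge zero. Every monomial in the resulting change of $\Delta_{ab}$ is a product of two square-free monomials with charges $(\chi,\chi)$ or $(\chi+1,\chi-1)$.

In the second case, the first factor has an $x$-variable missing from the second, or the second has a $y$-variable missing from the first. Transferring that variable puts both factors in $\mathcal B$. The change is therefore at most $C\|W\|\sum_{\mathcal B}\mathsf m^2$ in absolute value. Brändén's criterion finishes the proof. ∎

### 4.2 Words and circuits

Fix an integer $K\ge1$, and let $\alpha>0$ be small. Take
$$t^\alpha\le\tau\le2t^\alpha,\qquad p=\lceil K/\alpha\rceil.$$
Then $t^{K+1}=O(\tau^p)$ and $\tau^p=O(t^K)$. We consider rings of length $L\le t^{-K}$, where $L$ is divisible by the periods that occur and large compared with the ranges.

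A *word* is the time-ordered exponential of a piecewise continuous family $\Phi(s)$ of interactions, with common range and period and $\int|\Phi(s)|\,ds=O(\tau)$. Products and inverses of words are words. Write $U\simeq U'$ if
$$\|\mathcal W^{-1}U^{-1}U'\mathcal W-1\|=O(L\tau^p)\quad\text{for every word }\mathcal W.$$
This is an equivalence relation compatible with products. We apply it only a bounded number of times.

The formal logarithm of a word is its Magnus series, whose degree-$k$ term is an integral of commutators of $k$ generators. For a product of exponentials, this is the Baker–Campbell–Hausdorff series.

**Lemma 7.** *Every word is equivalent to $e^\Psi$, where $\Psi$ is its Magnus series truncated to degrees less than $p$. For interactions $\Psi,\Psi'=O(\tau)$ and any word $\mathcal W$,*
$$\|\mathcal W^{-1}e^{-\Psi}e^{\Psi'}\mathcal W-1\|\le e^{CL|\Psi-\Psi'|}-1.\tag{9}$$

*Proof.* Conjugate an operator on at most $R$ sites by a time-ordered exponential of range $R$ and total size $\theta\le1/(4R)$. The nested commutator expansion shows that its norm grows by a factor of at most $\sum_k(2R\theta)^k\le2$. Complex coefficients are allowed here. Duhamel's formula now gives (9).

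For the first assertion, multiply the generator by a complex number $\zeta$, and put $F(\zeta)=\mathcal W^{-1}e^{-\Psi(\zeta)}U(\zeta)\mathcal W$. The same two facts give $\|F^{-1}F'\|\le CL\tau$ for $|\zeta|\le c/\tau$. This function vanishes to order $p-1$ at zero, so it is $O(L\tau^p)$ on $[0,1]$ by Schwarz's lemma. Integrate. ∎

We may therefore compute with words by formal Lie series, discarding interactions of size $O(\tau^p)$. We do so without further comment.

A *circuit* is a finite product of layers. Each layer is a periodic tensor product of real stable gates $1+W$ on disjoint intervals. We require bounded range, a bounded common period, and $\sum_{\rm layers}\max\|W\|=O(\tau)$. The number of layers is unrestricted.

A word is *good* if it is equivalent to a circuit. Products of good words are good. A word generated by nearest-neighbour hopping with nonnegative coefficients is good, because for fixed $t$ it has arbitrarily accurate Trotter approximations.

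A word $g$ is *absorbable* if $e^{s\tau A}g\,e^{s'\tau A}$ is good for all fixed real $s,s'$ with $s+s'>0$. Absorbable words are closed under *time translation*, meaning conjugation by $e^{s\tau A}$. They are also closed under products: insert $e^{r\tau A}e^{-r\tau A}$ between the factors, with $-s<r<s'$.

### 4.3 Quadratic perturbations

Let $c_i^\dagger,c_i$ be the Jordan–Wigner fermions. Identify a periodic band matrix $Q$ with the interaction $\sum Q_{ij}c_i^\dagger c_j$. This identification preserves commutators. If $u$ is the right shift, then $A=u+u^{-1}$.

Let $\mathfrak q$ be the set of matrices $\sum_{|m|\le p}\tau^{|m|}C_mu^m$, where the $C_m$ are real, diagonal, periodic and $O(1)$. Modulo $O(\tau^p)$, this set is closed under matrix multiplication. It contains $\tau A$.

**Lemma 8.** *If $Q\in\tau\mathfrak q$, then $e^Q$ is absorbable.*

*Proof.* Time translations preserve $\tau\mathfrak q$, so it suffices to show that $e^{s\tau A}e^Q$ is good for all $s>0$. We claim that for $\rho\le\tau$, $Q\in\rho\mathfrak q$ and $s>0$ there is a good word
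$$U\simeq e^{s\tau A}e^{Q+Q'},\qquad Q'\in\rho\tau^{1/2}\mathfrak q.\tag{10}$$
Then $e^{2s\tau A}e^Q\simeq e^{s\tau A}e^{Q''}U$ with $Q''\in\rho\tau^{1/2}\mathfrak q$. After $2p$ repetitions the remainder is negligible.

To prove (10), rescale $\tau$ so that $s=1$. Single-site diagonal gates supply the diagonal of $Q$, so assume that it is zero. Let $U$ be generated on $[0,1]$ by
$$\tau A+\rho^{1/2}B_1(s)+\rho B_2(s),$$
where $B_1,B_2$ are nearest-neighbour hopping matrices of size $O(\tau)$. All hopping coefficients are positive, so $U$ is good.

Write $\tilde B(s)=e^{-s\tau A}B(s)e^{s\tau A}$. If $\int\tilde B_1=O(\tau^p)$, then modulo $\rho^{3/2}\mathfrak q$ the logarithm of $e^{-\tau A}U$ is $\rho$ times the matrix
$$\int\tilde B_2(s)\,ds+\iint_{r<s}\tilde B_1(s)\tilde B_1(r)\,dr\,ds.\tag{11}$$
We must make (11) equal to $Q/\rho$ modulo $\tau\mathfrak q$. In this quotient $(\tau u)(\tau u^{-1})=0$, so the two hopping directions can be treated separately. We treat the powers of $\hat u=\tau u$.

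For a root of unity $\omega$, let $\Lambda_\omega=\operatorname{diag}(\omega^j)$. Modulo $\tau\mathfrak q$,
$$e^{-s\tau A}\Lambda_\omega\hat u\,e^{s\tau A}=\Lambda_\omega\hat u\,e^{s(1-\bar\omega)\hat u}.$$
Multiply by functions of $s$ with prescribed moments, and take real parts. In this way $B_2$ supplies every Fourier component $\Lambda_\omega\hat u^m$ with $\omega\ne1$ and $m\ge1$, as well as $\hat u$. Only the components $\hat u^2,\dots,\hat u^p$ remain.

For these, use a *pulse* $B_1=\phi\Lambda_\omega\hat u+\bar\phi\Lambda_{\bar\omega}\hat u$. Here $\omega=e^{\mathrm ik}\ne\pm1$, and $\phi=\psi^{(p)}$ for a complex function $\psi\in C_c^\infty(0,1)$. The vanishing moments of $\phi$ give $\int\tilde B_1=O(\tau^p)$. The translation-invariant part of the double integral in (11) is
$$2\operatorname{Re}\iint_{r<s}\phi(s)\overline{\phi(r)}\,\omega\,\hat u^2e^{(s-r)(\omega-1)\hat u}\,dr\,ds=\sum_{m=2}^p\kappa_m\hat u^m.$$
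Integrating over $r$ and applying Plancherel's theorem gives
$$\kappa_m=2(-1)^{m+1}\Big(2\sin\frac k2\Big)^{m-2}\sin\frac{mk}2\int\xi^{2p-m+1}|\hat\psi(\xi)|^2\,d\xi.$$
Choose $\psi$ so that the integral is nonzero. For each $m\ge2$, the coefficient $\kappa_m$ then takes both signs as $k$ ranges over the permitted values in $(0,2\pi)$.

Changing the amplitude multiplies $\kappa=(\kappa_m)$ by any positive number. Compressing the pulse in time by $\vartheta\le1$ and adjusting its amplitude replaces $\kappa_m$ by $\vartheta^m\kappa_m$.

Suppose a nonzero vector $\ell$ satisfied $\ell\cdot\kappa\ge0$ for all pulses. Let $m$ be the least index with $\ell_m\ne0$. Letting $\vartheta\to0$ would give $\ell_m\kappa_m\ge0$ for all pulses, which is false. Hence finitely many pulses generate $\mathbb R^{p-1}$ as a convex cone.

Compress these pulses by a common factor and translate them to disjoint time intervals. They still generate $\mathbb R^{p-1}$, and their cross terms in (11) are negligible. Choose their amplitudes to match $\hat u^2,\dots,\hat u^p$, and then choose $B_2$ to match all other components. ∎

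### 4.4 General neutral perturbations

**Lemma 9.** *Given $K$ and $R$, the following holds for all sufficiently small $\alpha$. Take a real neutral operator of norm $O(t)$ on $R$ consecutive sites, and repeat it with a fixed period $n>2p$ to form an interaction $B$. Then $e^B$ is absorbable.*

*Proof.* Centre one copy at the origin. Every local operator below is repeated with period $n$.

Let $\mathfrak m_k$ be the set of linear combinations, with real $O(1)$ coefficients, of the weighted monomials
$$\prod_{i\in I}\tau^{|i|}c_i^\dagger\prod_{j\in I'}\tau^{|j|}c_j,\qquad I,I'\subset[-p,p],\quad|I|=|I'|\le k.$$
Different copies commute, so $[\mathfrak m_k,\mathfrak m_{k'}]\subset\mathfrak m_{k+k'}$. Also $[\tau A,\mathfrak m_k]\subset\mathfrak m_k$ modulo $O(\tau^p)$, so time translations preserve $\mathfrak m_k$. For small $\alpha$ we have $B\in t^{1/2}\mathfrak m_R$. It therefore suffices to show that $e^{s\tau A}e^W$ is good for $W\in t^{1/2}\mathfrak m_R$ and $s>0$.

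**Reduction to a bounded interval.** We claim that each weighted monomial in $\mathfrak m_k$ is a combination of boundedly many operators $gbg^{-1}$, with coefficients $O(\tau^{-C_k})$. Here $b$ is a neutral monomial of degree at most $2k$ on $[-k,k]$, and $g$ is a product of boundedly many factors
$$\exp(\pm\tau^{|i-j|+1}c_i^\dagger c_j),\qquad i\ne j,\quad i,j\in[-p,p].$$
The exponent $C_k$ depends only on $k$, and not on $p$.

We induct on the number of fermion factors outside $[-k,k]$. Suppose the unweighted monomial $\mathsf m$ contains $c_i^\dagger$ with $|i|>k$; the case of $c_i$ is its transpose. Choose an index $j\in[-k,k]$ that does not occur in $\mathsf m$. Replace $c_i^\dagger$ by $c_j^\dagger$ to obtain $\mathsf m'$. Then
$$\mathsf m=[c_i^\dagger c_j,\mathsf m']+\mathsf m''.$$
Here $\mathsf m''$ is $\mathsf m'$ with $c_i$ replaced by $c_j$, or zero if $c_i$ does not occur. Both $\mathsf m'$ and $\mathsf m''$ have fewer outside factors.

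The local operator $Q=\tau^{|i-j|+1}c_i^\dagger c_j$ satisfies $Q^2=0$, so
$$2[Q,\mathsf m']=e^Q\mathsf m'e^{-Q}-e^{-Q}\mathsf m'e^Q.$$
Restoring the weights costs at most $\tau^{|i|-|j|-|i-j|-1}\le\tau^{-2k-1}$. This proves the claim.

Each such $g$ is absorbable by Lemma 8. Conjugation by $g$ preserves $\mathfrak m_k$, by the triangle inequality.

**Improving the error.** Let $W\in\delta\mathfrak m_k$ with $\delta\le t^{1/2}$. If $\alpha$ is small in terms of $k$, the claim gives a finite decomposition
$$W=\sum_jY_j,\qquad Y_j=g_jb_jg_j^{-1}\in\delta t^{-1/8}\mathfrak m_k,\qquad\|b_j\|=O(t^{3/8}),$$
with each $b_j$ neutral and supported on $[-k,k]$.

For each $j$ choose $p$ times $s_{jr}\in(0,s)$, with all the times distinct. Choose interpolation weights $w_{jr}$ such that $\sum_rw_{jr}f(s_{jr})=f(0)$ for all polynomials $f$ of degree less than $p$. Let $U$ be the evolution generated by $\tau A$ on $[0,s]$, with the factor $e^{w_{jr}Y_j}$ inserted at time $s_{jr}$.

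Let $\mathcal G=\mathcal G(\tau^2)$ be the operator of Lemma 6 on $[-k,k]$. Then
$$e^{w_{jr}Y_j}=(g_j\mathcal G^{-1})\,(\mathcal Ge^{w_{jr}b_j})\,g_j^{-1}.$$
For small $\alpha$, the middle factor is a layer of stable gates by Lemma 6. By Lemma 8, the outer factors are absorbed by halves of the adjacent intervals of free evolution. Thus $U$ is good.

The choice of weights gives $U\simeq e^{s\tau A}e^{W+W'}$, where $W'$ consists of commutators of at least two elements of $\delta t^{-1/8}\mathfrak m_k$. Commutators of more than $3K+3$ such elements are negligible. Consequently
$$e^{2s\tau A}e^W\simeq e^{s\tau A}e^{W''}U,\qquad W''\in\delta t^{1/4}\,\mathfrak m_{(3K+3)k}.$$
After $4K+4$ repetitions the remainder is negligible. The largest $k$ encountered depends only on $K$ and $R$. All the conditions on $\alpha$ can therefore be imposed in advance. ∎

**Proposition 10.** *Given $K$ and $R$, let $\alpha$ be sufficiently small. If $V,B,B'$ are neutral interactions of size $O(t)$ and range at most $R$, then $e^Be^{s\tau(A+V)}e^{B'}$ is good for every fixed $s>0$.*

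*Proof.* Split $V,B,B'$ into boundedly many interactions of the kind in Lemma 9. Suzuki's formula [Su90] approximates the exponential of a finite sum, to any prescribed degree, by a finite product of exponentials of real multiples of the summands.

Apply it through degree $p$ to each of the three exponentials, and move all factors involving $A$ to the left. The result is $e^{s\tau A}$ times a product of time translates of absorbable words. ∎

## 5. One torus of polynomial size

**Proposition 11.** *Let $F=\log Z(\mathcal R)$. There are $L_0,M_0$ with $D_F(L_0,M_0)\le t^c$, where $2n_0\mid L_0$, $J^2\le L_0\le M_0\le CJ\ell_0$, and $M_0/L_0\le t^{-6}$ is a power of $2$.*

*Proof.* Put
$$\nu=\max(t^6,\varepsilon t^2),\qquad h=\varepsilon t^2/\nu\in[t^\Theta,1],\qquad H=\mathsf H/\nu.$$
Take $K\ge2\Theta+3$, so that $\tau^p=O(h^2\tau^3)$. Take $\alpha\le1/(2\Theta)$ sufficiently small. Choose $\tau\in[t^\alpha,2t^\alpha]$ so that $2\tau/\nu$ is a power of $2$.

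**Step 1: a circuit.** We construct a circuit $\mathcal C$ that contains a layer $e^{\theta X}$ with $ch\tau\le\theta\le Ch\tau$, and satisfies
$$\mathcal C\simeq\exp\big(\tau H+O(h^2\tau^3)\big).\tag{12}$$

If $\varepsilon>t^4$, then $h=1$ and $H=\gamma A+X+O(\tau^2)$ with $0<\gamma<1$. It suffices to replace the outer factors of $e^{\tau\gamma A/2}e^{\tau X}e^{\tau\gamma A/2}$ by circuits.

If $\varepsilon\le t^4$, then (3) gives
$$H=H_0+h(Y_0+Y_++Y_-)+O(h^2t^4),$$
where $H_0=A+V$, $Y_0=X/2$ and $Y_\pm=S^\pm/2+W^\pm$.

Every operator of charge $\pm1$ on an interval equals $[b,S^\pm]$ for a neutral $b$ on that interval. Indeed, in any finite-dimensional $\mathfrak{sl}_2$-module, the raising and lowering operators map the zero weight space onto the adjacent weight spaces.

Apply this $K$ times, gaining a factor $t$ each time. We obtain neutral interactions $B_\pm=O(t)$ with $e^{\operatorname{ad}B_\pm}S^\pm/2=Y_\pm$ up to terms of size $O(t^{K+1})$. Their ranges do not depend on $\alpha$. For $0<s=O(\tau)$ it follows that
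$$e^{sY_\pm}\simeq e^{B_\pm}e^{sS^\pm/2}e^{-B_\pm}.\tag{13}$$

We next use a quadrature splitting, as in [Mc95]. Assign to $Y_0,Y_+,Y_-$ the Gauss–Legendre rules on $[0,1]$ with $2p$, $2p+1$ and $2p+2$ nodes. These rules are symmetric and have positive weights. Their nodes are interior, and the three node sets are disjoint by the three-term recurrence.

Let $U$ be the evolution generated by $\tau H_0$ on $[0,1]$, with $e^{w\tau hY_j}$ inserted at each node of weight $w$ in the rule for $Y_j$. By exactness of the rules, the part of $\log U$ linear in the $Y_j$ is $\tau h\sum_jY_j+O(\tau^p)$. The product is palindromic, so its logarithm has only terms of odd degree. All terms of higher order in the $Y_j$ are therefore $O(h^2\tau^3)$.

Now substitute (13) into $U$. Between consecutive layers $e^{sX}$ or $e^{sS^\pm}$ stands a word covered by Proposition 10. Replacing these words by circuits proves (12).

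**Step 2: traces.** Let $C_1$ be a large constant. Choose $L=L_0$ between $C_1J/(h\tau)$ and twice this number, divisible by $2n_0$ and by all periods. Put $M_0=2\tau L/\nu$. The stated size bounds hold, and $M_0\mathsf H/2=L\tau H$.

On a ring of length $n\in\{L,2L\}$, (9) and (12) give $\mathcal C=e^{\tau H}(1+E)$ with $\|E\|=O(Lh^2\tau^3)$. Expand $\mathcal C^n$ and apply Hölder's inequality, using that $H$ is symmetric. This gives
$$\left|\frac{\operatorname{Tr}\mathcal C^n}{\operatorname{Tr}e^{n\tau H}}-1\right|\le(1+\|E\|)^n-1=O(J^2\tau).\tag{14}$$

Let $\pi_\pm$ be the projections onto $|\pm\rangle=(1,\pm1)/\sqrt2$. In $\operatorname{Tr}\mathcal C^n$, replace each copy of the layer $e^{\theta X}$ by $\bigotimes_i(\pi_++\zeta\pi_-)$. The result is a polynomial $\Xi_n(\zeta)$ of degree at most $n^2$, and
$$\operatorname{Tr}\mathcal C^n=e^{\theta n^2}\,\Xi_n(e^{-2\theta}).$$
By Proposition 5 and (14), it remains to bound $\varphi=4\log\Xi_L-\log\Xi_{2L}$ at $\zeta=e^{-2\theta}$. We follow the analytic continuation method of [PL74].

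**Step 3: small $\zeta$.** The modified layers cut the trace into $n$ slabs. Call a pair (site, slab) a *cell*. Expand every gate $1+W$ and every factor $\pi_++\zeta\pi_-$. A chosen $W$ marks the cells of its support. A chosen $\zeta\pi_-$ marks the two cells next to it.

Since $\pi_+$ has rank one, each term factorizes over the connected unions of overlapping marked sets. Thus $\Xi_n$ is the partition function of a gas of disjoint connected sets $\gamma$ of cells.

A term belonging to $\gamma$ is at most $2^{|\gamma|}$ times the product of the norms of its chosen factors. Each cell lies in boundedly many possible marked sets, each of bounded size and total weight $O(\tau+|\zeta|)$. So the weight of $\gamma$ is at most $C^{|\gamma|}(\tau+|\zeta|)^{c|\gamma|}$ in absolute value.

For $|\zeta|\le r_0$, with $r_0$ a small constant, the Kotecký–Preiss theorem [KP86] therefore applies. It expresses $\log\Xi_n$ as an absolutely convergent sum over clusters. The clusters of total size at least $k$ through a given cell contribute at most $e^{-k}$. Clusters of size less than $L/2$ lift to the plane and cancel in $\varphi$ by periodicity. Hence
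$$|\varphi(\zeta)|\le8L^2e^{-L/2}\qquad(|\zeta|\le r_0).\tag{15}$$

**Step 4: the unit disc.** Under $x\mapsto(1-x)/(1+x)$, stability says that the symbol in the basis $|\pm\rangle$ has no zero in the open unit polydisc. Asano's lemma [As70] states that if $c_0+c_1\zeta_1+c_2\zeta_2+c_3\zeta_1\zeta_2$ has no zero in the open bidisc, then $c_0+c_3\zeta$ has none in the open disc.

Multiply the symbols of all gates, inserting identity gates where needed, and apply this contraction along every wire segment. This gives a polynomial with one variable per segment and no zero in the open polydisc. We obtain $\Xi_n$ by setting some variables equal to $\zeta$ and letting the others tend to $1$. By Step 3, $\Xi_n$ is not identically zero. Hurwitz's theorem then shows that it has no zero in $|\zeta|<1$.

Factoring the two polynomials and using (15), we find that the Taylor coefficients of $\varphi$ satisfy
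$$|\varphi_k|\le8L^2\min(1,e^{-L/2}r_0^{-k}).$$
Split the series at $k=cL$. For $C_1$ large enough, this gives
$$|\varphi(e^{-2\theta})|\le CL^3e^{-L/4}+CL^2\theta^{-1}e^{-c\theta L}\le t.$$
Therefore $D_F(L_0,M_0)=O(J^2\tau)$, which is at most $t^{\alpha/2}$ for small $t$. ∎

## 6. Proof of Theorem 1

### 6.1 All scales

The function $\log Z(\mathcal R)$ satisfies the hypothesis of Lemma 4 with $\eta=0$. In the vertical direction, use $T$. In the horizontal direction, use the transfer matrix of a column of blocks, which is symmetric by reflection.

Start from Proposition 11. A bounded number of simultaneous doublings reduces $D$ below $t^{11}$. Then double only the width until the torus is square. This multiplies $D$ by at most $3^{\log_2(M_0/L_0)}\le t^{-10}$. We reach a side $N_0$ with $J^2\le N_0\le CJ\ell_0$ and $D\le t$.

From now on let $F=\log Z(\mathcal V)$ and $x_k=|D_F(2^kN_0,2^kN_0)|$. Lemma 3 gives $x_0=O(t^{1/\Theta})$. Both $Z(\mathcal V^{\rm row})$ and $Z(\mathcal V^{\rm col})$ are traces of powers of symmetric matrices, in their respective directions. Lemmas 2 and 4 therefore give
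$$x_{k+1}\le C(x_k^2+e^{-2^kN_0}).$$
By induction, $2Cx_k\le t^{2^k/(2\Theta)}$. Thus, for $N=2^kN_0$,
$$|D_F(N,N)|\le e^{-N/\xi},\qquad\xi=4\Theta N_0/J\le C\ell_0.\tag{16}$$
All torus sides below have this form.

### 6.2 The states and their correlations

Let $\mu_v$ be a subsequential limit of $\mathbb P_{N,N}(\cdot\mid\mathcal V)$, and let $\mu_h$ be its rotation. They are invariant under translations and axial reflections. By Lemma 2, $\mathcal V$ agrees up to vanishing probability with the event that row $N/2$ has a vertical majority. That event does not depend on any fixed finite region, so the limits are Gibbs measures.

Let $\tilde T$ be the row transfer matrix restricted to rows with a vertical majority, normalized to have Perron eigenvalue $1$. It is symmetric and has nonnegative entries in the basis $d,g,v$. By Lemmas 2 and 4, (2) and (16), its other eigenvalues satisfy
$$\sum_{i>1}|\lambda_i|^N\le Ce^{-N/\xi}.$$
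Let $\psi$ be its unit Perron vector. For fixed $j$, the trace norm of $\tilde T^{N-j}-\psi\psi^T$ tends to zero, by Hölder's inequality in dimension $3^N$.

Inserting a local function $f$ into the rows it depends on gives a matrix $\hat f$. Its entries are dominated by $\|f\|_\infty$ times those of a power of $\tilde T$, so $\|\hat f\|\le\|f\|_\infty$. For functions separated by $r$ rows, the covariance given $\mathcal V^{\rm row}$ is
$$\langle\psi,\hat f(\tilde T^r-\psi\psi^T)\hat g\,\psi\rangle+o(1).$$
Its limit is at most $\|f\|_\infty\|g\|_\infty e^{-r/\xi}$ in absolute value. The same argument applies to columns. This proves (c). In particular, $\mu_v$ and $\mu_h$ are mixing.

### 6.3 Densities

On $\mathcal V$, outside the exceptional event, a non-vertical origin lies inside a contour. Contours of length at least $n_0$ contribute probability $O(q^{n_0})$, which is $O(t^{\Theta+6})$ for large $n_0$. Otherwise the non-vertical component of the origin has bounded diameter.

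If the origin is a monomer, its column then has two loose ends within bounded distance. If the origin is horizontal, there are six: the two ends of its rod, and two in each column of its dimer. By (1), these events have probabilities $O(\varepsilon t^2)$ and $O(t^6)$. Translation invariance gives (b).

### 6.4 Classification

We transfer chessboard bounds to infinite volume, in the spirit of [BK06, HP22, He25]. Let $\mu$ be a translation-invariant Gibbs measure. Fix a finite vector $f$ of local functions of the matching, and $\eta>0$.

Let $E_N$ be the event that the average of the translates of $f$ inside an $N\times N$ tile is at distance more than $\eta$ from both $\mu_v(f)$ and $\mu_h(f)$. Let $E_N^*$ be the union of its four reflected images. By Lemma 2, translation invariance and ergodicity of the two limits, $\mathbb P_{2N,2N}(E_N^*)\to0$ as $2N$ runs through the subsequence defining $\mu_v$.

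Tile a torus of side $N'\ge2N$, and let $\mathcal E$ be the event that $E_N^*$ occurs in every tile. The transfer matrix $B$ of a row or column of such tiles is symmetric. Applying $\operatorname{Tr}B^{2k}\le(\operatorname{Tr}B^2)^k$ in both directions gives
$$Z_{N',N'}(\mathcal E)^{N^2/N'^2}\le Z_{2N,2N}(\mathcal E)^{1/4}.$$
Summing (16) over scales, and using $\mathbb P_{2N,2N}(\mathcal V)\ge1/3$, gives $Z_{N',N'}^{N^2/N'^2}\ge cZ_{2N,2N}^{1/4}$. Hence
$$\mathbb P_{N',N'}(\mathcal E)^{N^2/N'^2}\le\chi_N:=C\,\mathbb P_{2N,2N}(E_N^*)^{1/4}\longrightarrow0.$$
By the chessboard estimate, $E_N^*$ occurs in a fraction at least $\eta$ of the tiles with probability at most $(2\chi_N^\eta)^{N'^2/N^2}$.

Now remove a boundary layer of width $3$ from the $N'\times N'$ box. On what remains, $\mu$ is at most $e^{C_{t,\varepsilon}N'}$ times the torus measure. Indeed, under any boundary condition the total weight of the fillings of the layer lies between $e^{\pm C_{t,\varepsilon}N'}$, since its free sites can be filled with monomers.

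Fix $N$ with $2\chi_N^\eta<1$ and let $N'\to\infty$. The tiles meeting the layer form a vanishing fraction, so $\mu(E_N)\le\eta$. By the ergodic theorem, the ergodic components of $\mu$ whose mean of $f$ is farther than $\eta$ from both $\mu_v(f)$ and $\mu_h(f)$ have mass at most $\eta$. Since $f$ and $\eta$ are arbitrary, $\mu$ is a mixture of $\mu_v$ and $\mu_h$.

A periodic Gibbs measure is absolutely continuous with respect to the average of its translates, hence with respect to $\mu_v+\mu_h$. Both states are ergodic under every full-rank sublattice, because they are mixing. So a periodic Gibbs measure is also a mixture of them.

### 6.5 Extremality

The argument of Section 6.4 applies unchanged to two non-interacting copies of the model. It shows that every translation-invariant Gibbs measure of the doubled model is a mixture of the four products $\mu_i\otimes\mu_j$, with $i,j\in\{v,h\}$.

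Let $\mu_v=\int\mu^\omega\,\mu_v(d\omega)$ be the decomposition into extremal Gibbs measures. Then $\int\mu^\omega\otimes\mu^\omega\,\mu_v(d\omega)$ is a translation-invariant Gibbs measure of the doubled model. Both its marginals are $\mu_v$, so it equals $\mu_v\otimes\mu_v$. Thus $\mu^\omega(f)$ has zero variance for every local $f$, and $\mu_v$ is extremal. By rotation, so is $\mu_h$. This proves (a) and completes the proof of Theorem 1. ∎

## References

- [Al16] D. Alberici, *A cluster expansion approach to the Heilmann–Lieb liquid crystal model*, J. Stat. Phys. 162 (2016).
- [As70] T. Asano, *Theorems on the partition functions of the Heisenberg ferromagnets*, J. Phys. Soc. Japan 29 (1970).
- [BDL11] S. Bravyi, D. DiVincenzo, D. Loss, *Schrieffer–Wolff transformation for quantum many-body systems*, Ann. Phys. 326 (2011).
- [BK06] M. Biskup, R. Kotecký, *Forbidden gap argument for phase transitions proved by means of chessboard estimates*, Commun. Math. Phys. 264 (2006).
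- [Br07] P. Brändén, *Polynomials with the half-plane property and matroid theory*, Adv. Math. 216 (2007).
- [FILS78] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, *Phase transitions and reflection positivity I*, Commun. Math. Phys. 62 (1978).
- [He25] Q. He, *Extended regime of nematic order in an interacting monomer-dimer model of Heilmann and Lieb*, arXiv:2511.23437.
- [He26] Q. He, *Nematic order in monomer-dimer models of Heilmann and Lieb with lateral attraction in dimensions $d\ge2$*, arXiv:2610.08600.
- [HL72] O. J. Heilmann, E. H. Lieb, *Theory of monomer-dimer systems*, Commun. Math. Phys. 25 (1972).
- [HL79] O. J. Heilmann, E. H. Lieb, *Lattice models for liquid crystals*, J. Stat. Phys. 20 (1979).
- [HP22] D. Hadas, R. Peled, *Columnar order in random packings of $2\times2$ squares on the square lattice*, arXiv preprint (2022).
- [JL18] I. Jauslin, E. H. Lieb, *Nematic liquid crystal phase in a system of interacting dimers and monomers*, Commun. Math. Phys. 363 (2018), arXiv:1709.05297.
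- [KP86] R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Commun. Math. Phys. 103 (1986).
- [Mc95] R. I. McLachlan, *Composition methods in the presence of small parameters*, BIT 35 (1995).
- [OA26] OpenAI, manuscript on the spin-one Haldane gap (October 2026). The bootstrap is reviewed and extended in *Extensions of the Haldane gap proof: higher dimensions, near degeneracy, fermions and tensor-network states*, arXiv:2611.07400.
- [PL74] O. Penrose, J. L. Lebowitz, *On the exponential decay of correlation functions*, Commun. Math. Phys. 39 (1974).
- [Pu16] K. Purbhoo, *Total nonnegativity and stable polynomials*, arXiv:1611.07548.
- [Su90] M. Suzuki, *Fractal decomposition of exponential operators with applications to many-body theories and Monte Carlo simulations*, Phys. Lett. A 146 (1990).
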